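\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\allowdisplaybreaks

\begin{document}
\title{The Expected Cost of Quantum Search with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum computer must find the one marked item in a list, without error, given a prior $p_1\ge p_2\ge\cdots$ on its location. The least expected number of queries, $Q(p)$, has been known up to a constant factor: Montanaro placed it between $0.206R-1$ and $\pi eR$, where $R=\sum_ip_i\sqrt i$. I determine it to leading order for every prior. One convex capacity constraint describes which halting-time distributions quantum search can achieve, and the resulting convex program has value $V(p)$ with $|\sqrt{Q(p)}-\sqrt{V(p)}|\le2$. Explicit dual certificates then give the best possible leading constants in Montanaro's bounds. They are $3(\pi+2)/16=0.9640\ldots$ and $(1+2\cos^2\alpha)\sqrt{\alpha^2+3/16}=1.5500\ldots$, where $\tan\alpha=4\alpha$. A single greedy algorithm, which uses only the ranking of the items, attains the upper constant.
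\end{abstract}

\noindent\textbf{Keywords:} quantum search; advice; zero-error query complexity; optimal stopping; weak measurement; guessing.

\section{Introduction}\label{sec:intro}

Two cryptanalysts attack the same cipher with the same quantum computer. The first knows nothing about the key. The second holds a power trace that makes some keys far more likely than others. Each wants the correct key, and each pays for every evaluation of the cipher until it appears. With a classical computer the second analyst would try the keys in order of probability. With a quantum computer she has to decide how to spread each query over likely and unlikely keys, and when to look at the result. Looking early may end the search, but it also destroys amplitude that took time to build. What should she do, and how long will it take?

This is the problem of \emph{quantum search with advice}, introduced by \citet{montanaro}. Sort the $N$ items so that $p_1\ge\dots\ge p_N$, and let $Q(p)$ be the least expected number of queries of a zero-error algorithm. Montanaro proved that
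\begin{equation}\label{eq:montanaro}
0.206\,R(p)-1\;\le\;Q(p)\;\le\;\pi e\,R(p),\qquad R(p):=\sum_ip_i\sqrt i .
\end{equation}
The constants differ by a factor of about $41$. To my knowledge, neither the leading term of $Q(p)$ nor the best constants in \eqref{eq:montanaro} have been found since.

The obstacle is the random halting time. For a fixed number of queries the optimal success probability is well understood \citep{zalka,he}. But an algorithm cannot meet those bounds at all deadlines at once, because the part of the wave function that halts early is no longer there to be amplified. A sharp lower bound has to charge for this loss, and a matching algorithm has to manage it item by item.

I take the method for doing so from the economics of information. \citet{zhong} studies a provider who resolves a customer's uncertainty under a limit on information throughput. He replaces the learning process by its stopping law, constrains that law by an inequality in which only unstopped paths use capacity, and proves a greedy process optimal by writing down a shadow price for capacity at each date. Quantum search admits the same three steps, with a different inequality and a different optimum.

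\paragraph{Main result.} The design problem reduces to three functions of time for each item $i$: the share $q_i$ of the query aimed at $i$, the probability $S_i$ of still running when $i$ is marked, and the amplitude $X_i$ of the part of the state that has not yet noticed the mark. They obey
\[
(X_i')^2\le4q_i\,(S_i-X_i^2),\qquad\sum_iq_i\le1 .
\]
Theorem~\ref{thm:main} shows that these constraints are necessary and sufficient, up to an additive $2$ in the square root of the halting time. Hence $Q(p)=V(p)+O(\sqrt{V(p)})$ uniformly in $N$ and $p$, where $V(p)$ is the value of a convex program. Theorem~\ref{thm:constants} solves the extreme cases of the program and obtains
\[
0.9640\ldots\,R-O(\sqrt R)\;\le\;Q(p)\;\le\;1.5500\ldots\,R+O(\sqrt R).
\]
Neither constant can be improved.

The inequality explains the shape of the algorithm. Progress on an item is proportional to the amplitude $\sqrt{S_i-X_i^2}$ already gathered on it and not yet measured. It also grows as the square root of the item's query share, so small shares are very productive. The algorithm therefore works on every item from the start, measures the items in order of rank, and leaves a little amplitude unmeasured to speed up the remaining search.

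Three consequences follow. An algorithm that is optimal to leading order for a given prior can be read off a second-order cone program with $O(N^2)$ variables. Knowing only the ranking, which costs a classical searcher nothing, costs a quantum searcher a worst-case factor of exactly $1.6078\ldots$. And for every moment of the halting time of order at least two, the best guarantee for the item of rank $i$ is $(\pi/2+o(1))\sqrt i$.

\paragraph{Scope.} Exactly one item is marked and only queries are counted. The results identify leading terms, so they are informative when $Q(p)$ is large. For a general prior the answer is a convex program, and I do not have a closed form for its value.

\paragraph{Related literature.} For the uniform prior, \citet{boyer} observed that stopping the algorithm of \citet{grover} early and restarting lowers the expected cost by about $12\%$. \citet{zalka} proved Grover's algorithm optimal for a fixed number of queries and raised the same question for nonuniform priors, which \citet{he} answer asymptotically. My outer bound uses the comparison with an empty oracle from \citet{bennett}, together with Zalka's angle and convexity argument. What it adds is the accounting for halted mass.

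Halting through partial measurements goes back to \citet{mizel} and was developed by \citet{andres}. \citet{fang} compute leading constants for such weakly measured loops, and \citet[\S10.24.1]{senge} reports improved constants for restarts when the number of solutions is unknown. These works amplify one fixed initial state. The track that attains Lemma~\ref{lem:flat} below is a loop of this kind, and I claim no novelty for it. Advice calls for query weights that change over time (Section~\ref{sec:example}), and Lemma~\ref{lem:rotation} supplies an exact way to change them.

\citet{barnum} characterize query algorithms by semidefinite programs that follow the inner products between all pairs of inputs. Theorem~\ref{thm:main} says that, for search, one inner product and one norm per item suffice. The Las Vegas complexity of \citet{belovs} charges the squared norm of the queried part of the state, which is a different cost from the number of queries before an observed halt.

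Finally, the passage from processes to stopping laws is due to \citet{sannikov}, and the greedy solution to \citet{chen} for two states and \citet{zhong} for many. I follow their plan of proof but use none of their theorems.

Section~\ref{sec:framework} sets up the problem and Section~\ref{sec:analysis} solves it. Section~\ref{sec:ext} treats higher moments and computation, Section~\ref{sec:app} gives two applications, and Section~\ref{sec:concl} lists what remains open. The longer proofs are in two appendices.

\section{Framework}\label{sec:framework}

\subsection{Setup}

Item $i\in\{1,\dots,N\}$ is marked with probability $p_i$, where $p_1\ge\dots\ge p_N\ge0$. When $i$ is marked, a query applies $O_i\ket{j,b}=\ket{j,b\oplus\mathbf 1\{j=i\}}$ and leaves the workspace alone. Thus $O_i=I-2P_i$, where the $P_i=\ket i\bra i\otimes\ket-\bra-\otimes I$ are mutually orthogonal projections.

Between queries an \emph{algorithm} may perform any quantum operation that does not depend on $i$, and may halt with an output. For every $i$ it must halt almost surely and output $i$. Write $\tau_i$ for the number of queries it makes when $i$ is marked, and
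\[
Q(p):=\inf\sum_ip_i\,\E\tau_i ,
\]
the infimum being over algorithms. I write $A\preceq B$ if $\Pr[A>t]\le\Pr[B>t]$ for all $t$, and $\norm A_m=(\E A^m)^{1/m}$. Logarithms are natural and $h_N=\sum_{i\le N}1/i$.

\subsection{Query Throughput}

The following continuous-time objects will stand in for algorithms.

\begin{definition}[Tracks and schedules]\label{def:schedule}
A \emph{track} is a triple $(X,S,q)$ of nonnegative functions on $[0,\infty)$ such that $X$ is nonincreasing and locally absolutely continuous with $X(0)=1$; $S$ is nonincreasing and right-continuous with $S(\infty)=0$ and $X^2\le S\le1$; and $q$ is measurable with
\begin{equation}\label{eq:cap}
X'(t)^2\le4q(t)\bigl(S(t)-X(t)^2\bigr)\quad\text{for almost every }t.\tag{Cap}
\end{equation}
Its \emph{halting time} is a random variable $\sigma$ with $\Pr[\sigma>t]=S(t)$. A \emph{schedule} consists of $N$ tracks with $\sum_iq_i(t)\le1$ for all $t$.
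\end{definition}

To read the definition, think of the unhalted state when $i$ is marked as $X_i\ket0+Y_i\ket i$, with $Y_i=\sqrt{S_i-X_i^2}$. Queries rotate this vector at angular speed $2\sqrt{q_i}$. A partial measurement shrinks $Y_i$, and the removed mass halts with the answer. Define
\begin{equation}\label{eq:V}
V(p):=\inf_{\text{schedules}}\ \sum_ip_i\int_0^\infty S_i(t)\dd t=\inf_{\text{schedules}}\ \sum_ip_i\,\E\sigma_i.\tag{P}
\end{equation}
Constraint \eqref{eq:cap} says that $X^2+(X')^2/(4q)\le S$, with $0/0=0$. It is jointly convex. So an average of tracks is a track, and \eqref{eq:V} is a convex program.

The \emph{dilation} of a track by $T>0$ is the track $\bigl(X(t/T),S(t/T),T^{-2}q(t/T)\bigr)$. Its halting time is $T\sigma$.

\subsection{Example}\label{sec:example}

Let $p_i=i^{-3/2}/Z_N$, where $Z_N\to\zeta(3/2)$. Then $R(p)=h_N/Z_N$ grows like $\log N$, while classical search takes order $\sqrt N$ queries. Two natural quantum designs give different answers.

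\paragraph{Consecutive blocks.} Montanaro's algorithm cuts the list into geometrically growing blocks and searches them one after another. A block of $n$ items takes $\frac\pi4\sqrt n+O(1)$ queries by exact Grover search \citep{brassard}. With blocks $(b^{j-1},b^j]$, finishing block $j$ takes about $\frac\pi4\sqrt{b-1}\,b^{j/2}/(\sqrt b-1)$ queries in total, and that block has probability about $2b^{-j/2}(\sqrt b-1)/Z_N$. The expected cost is therefore
\[
\Bigl(\frac{\pi\sqrt{b-1}}{2\log b}+o(1)\Bigr)R ,
\]
which is about $1.95R$ at the best ratio $b\approx4.92$.

\paragraph{Fixed weights.} Alternatively, give each item a constant share $q_i$, as amplitude amplification of a fixed state does, and measure optimally. Lemma~\ref{lem:flat} below and H\"older's inequality bound the cost of any such schedule from below by
\[
\frac{\pi+2}8\sum_i\frac{p_i}{\sqrt{q_i}}\ge\frac{\pi+2}8\Bigl(\sum_ip_i^{2/3}\Bigr)^{3/2},
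\]
which is of order $(\log N)^{3/2}$.

The first design moves down the list but ignores an item until its block comes up. The second works on every item but never moves. The optimum moves while working on every item, and costs about $1.55R$.

\section{Analysis}\label{sec:analysis}

The argument has three parts. I replace algorithms by schedules, solve the problem of a single item that has to pay for its query share, and assemble the single-item solutions.

\subsection{Reduction to Schedules}

\begin{theorem}[Algorithms and schedules are equivalent]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every algorithm there is a schedule with $\sqrt{\sigma_i}\preceq\sqrt{\tau_i}+\frac32$ for all $i$.
\item[(b)] For every schedule there is an algorithm with $\sqrt{\tau_i}\preceq\sqrt{\sigma_i}+2$ for all $i$.
\end{enumerate}
Consequently, for every $N$ and every prior,
\[
\sqrt{V(p)}-\tfrac32\;\le\;\sqrt{Q(p)}\;\le\;\sqrt{V(p)}+2 .
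\]
\end{theorem}

Parts (a) and (b) are proved in Appendix~\ref{app:feas}. The last display follows by drawing $i$ from $p$ and applying the triangle inequality in $L^2$. Since (a) and (b) compare whole distributions, they apply equally to deadlines, discounting and other monotone costs of delay.

\subsection{One Item under a Shadow Price}\label{sec:one}

First suppose that an item's query share has a fixed ceiling.

\begin{lemma}[Flat throughput]\label{lem:flat}
Let $c_0=(\pi+2)/8$. Every track with $q\le\bar q$ has $\E\sigma\ge c_0/\sqrt{\bar q}$. The bound is attained, and every track that attains it has $S=1$ on $[0,\pi/(8\sqrt{\bar q}))$.
\end{lemma}

Next let the item buy any share it likes, at a price proportional to $1/t$. This price gives equal weight to every time scale, as suits a guarantee meant to hold at every rank. I solve the problem for the $m$th moment of the halting time, $1\le m\le2$. Only $m=1$ is needed before Section~\ref{sec:ext}. The optimal track has three phases.
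\begin{enumerate}
\item \emph{Charge.} Rotate at a linearly increasing speed and do not measure.
\item \emph{Measure.} At a fixed date, release most of the accumulated amplitude.
\item \emph{Drain.} Hold the direction of the surviving state fixed, measuring new amplitude as it arrives.
\end{enumerate}

\begin{definition}[Greedy track]\label{def:track}
Put $\eta=(2-m)/4$, and let $\alpha\in(0,\pi/2]$ solve $\alpha\cot\alpha=\eta$. The greedy track is
\[
(X^*,S^*,q^*)(t)=
\begin{cases}
\bigl(\cos(\alpha t^2),\ 1,\ \alpha^2t^2\bigr),&t<1,\\[4pt]
\Bigl(t^{-1-m/2}\cos\alpha,\ \ \dfrac{\sin2\alpha}{2\alpha}\,t^{-2-m},\ \ \eta(1-\eta)\,t^{-2}\Bigr),&t\ge1.
\end{cases}
\]
Its halting time is $\sigma^*$. Set
\[
M=1+\frac{m\sin2\alpha}{4\alpha},\qquad B=\alpha^2+\eta(1-\eta),\qquad C_m=M^{1/m}\sqrt B .
\]
\end{definition}

For $t\ge1$ we have $(X^*)^2=\eta S^*$. Since $1+m/2=2(1-\eta)$, \eqref{eq:cap} holds with equality on both pieces, so this is a track. Integration gives $\E(\sigma^*)^m=M$ and $\int_0^\infty q^*(t)\dd t/t=B/2$.

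\begin{proposition}[The greedy track is optimal]\label{prop:track}
For $1\le m\le2$, every track with $\norm\sigma_m<\infty$ satisfies
\[
\norm\sigma_m^2\int_0^\infty q(t)\,\frac{\mathrm dt}t\;\ge\;\frac{C_m^2}2 ,
\]
with equality for every dilation of the greedy track.
\end{proposition}

\paragraph{Proof strategy.} Appendix~\ref{app:dual} attaches a multiplier $\mu(t)$ to the evolution of $X$. Completing two squares bounds the priced cost of every track by a quantity that does not depend on the track. An explicit $\mu$ makes each step an equality along the greedy track. Lemma~\ref{lem:flat} is proved in the same appendix.

\subsection{Optimal Constants}

Give item $i$ the greedy track dilated by $T_i=\sqrt{Bi}$. These tracks may exceed the capacity slightly, and slowing the clock repairs this. I call the result the \emph{greedy schedule}. The \emph{greedy algorithm} is its implementation by Theorem~\ref{thm:main}(b).

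\begin{lemma}[Greedy schedule]\label{lem:greedy}
For every $N$ there is a schedule with $\sigma_i\preceq\sqrt{Bi}\,\sigma^*+2$, and hence $\norm{\sigma_i}_m\le C_m\sqrt i+2$, for all $i$.
\end{lemma}

\begin{proof}
The dilated tracks have $q_i(t)=\alpha^2t^2/T_i^4$ for $t<T_i$ and $q_i(t)=\eta(1-\eta)/t^2$ afterwards. With $y=t^2/B$,
\[
\sum_iq_i(t)\le\frac{\eta(1-\eta)}B+\frac{\alpha^2}B\,y\sum_{i>y}\frac1{i^2}\le1+\min\{1,1/y\}.
\]
Here I used $\sum_{i>y}i^{-2}\le y^{-2}+y^{-1}$ for $y\ge1$, and $\sum_ii^{-2}<2$ for $y<1$. Let
\[
g(t)=\int_0^t\Bigl(1+\tfrac12\min\{1,B/u^2\}\Bigr)\dd u\le t+\sqrt B\le t+2 .
\]
Define new tracks whose values at time $g(t)$ are $X_i(t)$, $S_i(t)$ and $q_i(t)/g'(t)^2$. They satisfy \eqref{eq:cap}, their shares sum to at most one, and their halting times are $g(T_i\sigma^*)$.
\end{proof}

In the other direction, summing Proposition~\ref{prop:track} over the items limits how many of them can be found quickly. The price $1/t$ is not integrable, so the schedule must first be cut off at both ends.

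\begin{lemma}[Budget inequality]\label{lem:kraft}
Take any schedule, $1\le m\le2$ and $0<\varepsilon\le1$. Put $u_i=(1+\varepsilon)\norm{\sigma_i}_m+1$. Then
\[
\sum_i\frac1{u_i^2}\le\frac2{C_m^2}\log\Bigl(1+\frac{2\sqrt N}\varepsilon\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $H=\sqrt N/\varepsilon$ and write $X_i(H)=\sqrt{S_i(H)}\cos a_i$ with $a_i\in[0,\pi/2]$. On $[H,H+\sqrt N)$ replace track $i$ by
\[
S_i(t)=S_i(H),\quad q_i(t)=\frac1N,\quad X_i(t)=\sqrt{S_i(H)}\,\cos\min\Bigl\{\frac\pi2,\ a_i+\frac{2(t-H)}{\sqrt N}\Bigr\},
\]
and set all three functions to zero afterwards. Each $X_i$ reaches zero before $H+\sqrt N$, so this is a schedule. Halting times up to $H$ are unchanged, and larger ones become $(1+\varepsilon)H$. Thus each grows by a factor of at most $1+\varepsilon$.

\emph{Delay.} Now insert one unit of idle time, with $X_i=S_i=1$ and $q_i=0$, at the start. The new halting times have $L^m$ norms at most $u_i$, and the new shares vanish outside $[1,1+2\sqrt N/\varepsilon]$. Apply Proposition~\ref{prop:track} to each track, sum, and use $\sum_iq_i\le1$.
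\end{proof}

Take $\varepsilon=1/\log N$. The bound becomes $\sum_iu_i^{-2}\le(1+o(1))h_N/C_m^2$ as $N\to\infty$. Jensen's inequality for $y\mapsto y^{-2}$, with weights $1/(ih_N)$, then gives
\begin{equation}\label{eq:logavg}
\frac1{h_N}\sum_{i=1}^N\frac1i\cdot\frac{u_i}{\sqrt i}\;\ge\;\Bigl(\frac1{h_N}\sum_{i=1}^N\frac1{u_i^2}\Bigr)^{-1/2}\ge\;C_m-o(1),
\end{equation}
uniformly over schedules.

For $m=1$ we have $\tan\alpha=4\alpha$, so $\alpha=1.39324\ldots$. Write
\[
c:=\frac{3(\pi+2)}{16}=0.9640\ldots,\qquad C:=C_1=(1+2\cos^2\alpha)\sqrt{\alpha^2+\tfrac3{16}}=1.5500\ldots
\]

\begin{theorem}[Sharp constants for search with advice]\label{thm:constants}
For every $N$ and every prior,
\[
\sqrt{c\,(R(p)-1)}-\tfrac32\;\le\;\sqrt{Q(p)}\;\le\;\sqrt{C\,R(p)+2}+2 .
\]
The greedy algorithm with $m=1$ achieves the upper bound for all priors at once. As $N\to\infty$, the ratio $Q(p)/R(p)$ tends to $c$ for the uniform prior and to $C$ for $p_i\propto i^{-3/2}$. In both cases $R(p)\to\infty$.
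\end{theorem}

\begin{proof}
By Lemma~\ref{lem:greedy} the greedy schedule costs at most $CR+2$, and it does not depend on $p$. Theorem~\ref{thm:main}(b) gives the upper bound.

For the lower bound, take any schedule. The average of its first $n$ tracks is a track with $q\le1/n$, so Lemma~\ref{lem:flat} gives $\sum_{i\le n}\E\sigma_i\ge c_0n^{3/2}$. With $p_{N+1}=0$, summation by parts yields
\[
\sum_ip_i\E\sigma_i\ge c_0\sum_n(p_n-p_{n+1})n^{3/2}=c_0\sum_ip_i\bigl(i^{3/2}-(i-1)^{3/2}\bigr)\ge\tfrac32c_0(R-1).
\]
Since $\frac32c_0=c$, Theorem~\ref{thm:main} gives the lower bound.

For the uniform prior, giving every item the optimal track of Lemma~\ref{lem:flat} with $\bar q=1/N$ shows that $V=c_0\sqrt N$, while $R\sim\frac23\sqrt N$. For $p_i\propto i^{-3/2}$ and $m=1$, the left side of \eqref{eq:logavg} equals $\sum_ip_iu_i/R$. Hence $(1+\varepsilon)V+1\ge(C-o(1))R$, and so $V/R\to C$. In both cases $V\to\infty$, so $Q/V\to1$ by Theorem~\ref{thm:main}.
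\end{proof}

Three features of the solution deserve comment.

\paragraph{(i) The measured items are kept level.} Consider the dilated tracks before the bounded clock correction, with $m=1$ and $p_i\propto i^{-3/2}$. For $t\ge T_i$, the weight $p_iS_i(t)$ is proportional to $i^{-3/2}(T_i/t)^3$, which does not depend on $i$. So the items being drained all have the same posterior probability, and the others join them in order of rank. The greedy exploration process of \citet{zhong} has the same structure under Shannon entropy.

\paragraph{(ii) Most of the capacity goes to the other items.} In Zhong's model all throughput is aimed at the states that can currently produce an answer. Here, for $1\ll t\ll\sqrt N$, a fraction $\alpha^2/B\approx0.91$ goes to items that are still charging. The reason is the factor $S-X^2$ in \eqref{eq:cap}: amplitude has to be built before it can be used.

\paragraph{(iii) Time preference matters.} Zhong's process is optimal for all nonnegative decreasing convex functions of the halting time. No schedule has this property, even for the uniform prior. A schedule that maximized $\E(T-\sigma)_+$ for every $T$ would minimize $\E\min\{\sigma,T\}$ for every $T$, and hence $\E\sigma$. By Lemma~\ref{lem:flat}, applied to its average track, it would never halt before $t_0=\pi\sqrt N/8$. At $T=t_0$ it would then lose to a schedule that measures at $t_0/2$.

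\subsection{Example Revisited}

For $p_i\propto i^{-3/2}$, Theorem~\ref{thm:constants} gives
\[
Q(p)=\Bigl(\frac C{\zeta(3/2)}+o(1)\Bigr)\log N\approx0.593\log N,
\]
against $0.747\log N$ for the best geometric blocks. Item $i$ is first measured after about $1.459\sqrt i$ queries. If it is marked, that measurement finds it with probability about $0.875$. From then on it is found at hazard rate about $3/t$.

\section{Extensions}\label{sec:ext}

\subsection{Higher Moments}

Set $C_m=\pi/2$ for $2\le m\le\infty$. This agrees with Definition~\ref{def:track} at $m=2$.

\begin{corollary}\label{cor:moments}
Let $1\le m\le\infty$. There are algorithms with $\norm{\tau_i}_m\le C_m\sqrt i+O(i^{1/4})$ for all $N$ and $i\le N$, with an absolute implied constant. If $C'<C_m$ and $b$ is fixed, then for large $N$ no algorithm has $\norm{\tau_i}_m\le C'\sqrt i+b$ for all $i$.
\end{corollary}

\begin{proof}
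By the triangle inequality in $L^{2m}$, each passage in Theorem~\ref{thm:main} raises the square root of the $L^m$ norm by at most $2$. For $m\le2$ the upper bound now follows from Lemma~\ref{lem:greedy}. Algorithms with the stronger guarantee would give schedules with $\norm{\sigma_i}_m\le C'\sqrt i+O(i^{1/4})$. The left side of \eqref{eq:logavg} would then be at most $C'+o(1)$, a contradiction. At $m=2$ we have $\alpha=\pi/2$ and $\sigma^*=1$ surely, so that algorithm meets its bound in every norm. The lower bound extends to $m>2$ because norms increase with $m$.
\end{proof}

Thus one algorithm is optimal for every moment from the second up, and for the worst case. To leading order it finds the item of rank $i$ in twice the time Grover's algorithm needs for a list of length $i$.

\subsection{Computing the Optimum}

Let $W(p)$ be the minimum of $\sum_ip_i\sum_{n=0}^{2N-1}s_i(n)$ over real $z_i(n)$ and nonnegative $s_i(n),q_i(n)$, subject to $z_i(0)=s_i(0)=1$, $z_i(2N)=0$, $s_i$ nonincreasing, and, for $0\le n<2N$,
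\begin{equation}\label{eq:socp}
\sum_iq_i(n)\le1,\qquad\frac{(z_i(n)+z_i(n+1))^2}{4(1-q_i(n))}+\frac{(z_i(n)-z_i(n+1))^2}{4q_i(n)}\le s_i(n).
\end{equation}
A zero denominator requires a zero numerator, and the quotient is then $0$. This is a second-order cone program with $O(N^2)$ variables.

\begin{proposition}\label{prop:socp}
We have $W(p)\le V(p)+2$, and a feasible point of value $w$ yields an algorithm of expected cost at most $(\sqrt w+\frac72)^2$. In particular an optimal point yields an algorithm of expected cost $Q(p)+O(1+\sqrt{Q(p)})$.
\end{proposition}

The proof is at the end of Appendix~\ref{app:feas}.

\section{Applications}\label{sec:app}

\subsection{Advice That Only Ranks}

A heuristic score often orders the candidates without giving calibrated probabilities. The optimal classical search needs only the order. The optimal quantum search needs more.

\begin{corollary}\label{cor:rank}
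Call $K$ \emph{attainable} if there are a constant $b$ and, for each $N$, one algorithm with $\sum_ip_i\E\tau_i\le KQ(p)+b$ for all priors $p_1\ge\dots\ge p_N$. The infimum of the attainable $K$ is $C/c=1.6078\ldots$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:constants} the greedy algorithm costs at most $(C/c)Q+O(1+\sqrt Q)$. So every $K>C/c$ is attainable.

Conversely, let $K$ be attainable. If $p$ is uniform on the first $n$ items, then $V(p)\le c_0\sqrt n$: use Lemma~\ref{lem:flat}, reserving an arbitrarily small share for the other items. Fix $\delta>0$. By Theorem~\ref{thm:main} and $\frac23n^{3/2}\le\sum_{i\le n}\sqrt i$, there is $b'$, independent of $n$ and $N$, with
\[
\sum_{i\le n}\E\tau_i\le\sum_{i\le n}\bigl((Kc+\delta)\sqrt i+b'\bigr)\qquad(n\le N).
\]
Summation by parts gives $Q(p)\le(Kc+\delta)R(p)+b'$ for every prior. The prior $p_i\propto i^{-3/2}$ forces $Kc+\delta\ge C$.
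\end{proof}

\subsection{Key Guessing}

Search with advice is the model for quantum key recovery after a side-channel leak \citep{martin}. A defender wants a lower bound on the attacker's work in terms of the entropy of the key. For classical guessing, \citet{arikan} obtained one by combining H\"older's inequality with a harmonic sum. The same use of H\"older's inequality gives $\sum_ip_iu_i\ge(\sum_ip_i^{2/3})^{3/2}(\sum_iu_i^{-2})^{-1/2}$. By Lemma~\ref{lem:kraft},
\[
V(p)\ge\bigl(C-o(1)\bigr)\frac{\exp\bigl(\tfrac12H_{2/3}(p)\bigr)}{\sqrt{\log N}}-1 ,
\]
where $H_{2/3}(p)=3\log\sum_ip_i^{2/3}$ is the R\'enyi entropy and the $o(1)$ depends only on $N$. Theorem~\ref{thm:main} transfers the bound to every zero-error attack that treats the cipher as a black-box test of a key. The running example shows that the constant $C$ cannot be raised.

\section{Discussion and Conclusion}\label{sec:concl}

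To leading order, quantum search with advice is a convex problem of dividing a fixed throughput among items and deciding when to measure each one. This determines the expected cost for every prior. It also closes the gap in \eqref{eq:montanaro}: relative to $R(p)$, the uniform prior is asymptotically the cheapest and the power law with exponent $3/2$ the most expensive.

Three questions remain. I do not know whether the error $O(\sqrt{V})$ in Theorem~\ref{thm:main} can be replaced by $O(1)$. I have not bounded the gate cost of the fixed unitaries in Lemma~\ref{lem:rotation}. And with several marked items the tracks interact, so the capacity inequality would have to change.

\appendix

\section{Feasibility: Proof of Theorem~\ref{thm:main}}\label{app:feas}

For a track and times $a<b$, put $\rho=\sqrt{S(a)}$ and define the \emph{angle increment}
\[
\beta=\arccos\bigl(X(b)/\rho\bigr)-\arccos\bigl(X(a)/\rho\bigr)\in[0,\pi/2],
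\]
with $\beta=0$ if $\rho=0$.

\begin{lemma}[Angle bound]\label{lem:angle}
Every track has $\beta\le2\int_a^b\sqrt q\dd t$. Every schedule has $\sum_i\beta_i^2\le4(b-a)^2$.
\end{lemma}

\begin{proof}
Assume $\rho>0$ and take $r>\rho$. On $[a,b]$ the function $\arccos(X/r)$ is absolutely continuous. Its derivative is $|X'|/\sqrt{r^2-X^2}\le2\sqrt q$, by \eqref{eq:cap} and $S\le r^2$. Integrate and let $r\downarrow\rho$. For a schedule, Cauchy--Schwarz gives $\beta_i^2\le4(b-a)\int_a^bq_i\dd t$; sum over $i$.
\end{proof}

\subsection{The Outer Bound}

A \emph{record} consists of numbers $z_i(n)\in\mathbb R$, $s_i(n)\ge0$ and $\theta_i(n)\in[0,\pi/2]$, for $n\ge0$, such that
\[
z_i(0)=s_i(0)=1,\qquad s_i(n)\downarrow0,\qquad z_i(n)^2\le s_i(n),\qquad\sum_i\sin^2\theta_i(n)\le1,
\]
and such that, whenever $\rho>0$ and $\rho^2\ge s_i(n)$,
\begin{equation}\label{eq:step}
\arccos\frac{z_i(n+1)}\rho\le\arccos\frac{z_i(n)}\rho+2\theta_i(n).
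\end{equation}
Let $\nu_i\ge1$ be an integer random variable with $\Pr[\nu_i>n]=s_i(n)$.

Condition \eqref{eq:step} holds as soon as there are unit vectors $\varphi,\bar\varphi$ and a vector $\psi$ with
\begin{equation}\label{eq:vectors}
\begin{gathered}
\operatorname{Re}\langle\varphi,\bar\varphi\rangle=\cos2\theta_i(n),\qquad\norm\psi^2\le s_i(n),\\
\operatorname{Re}\langle\varphi,\psi\rangle=z_i(n),\qquad\operatorname{Re}\langle\bar\varphi,\psi\rangle=z_i(n+1).
\end{gathered}
\end{equation}
Indeed, extend $\psi/\rho$ to a unit vector by one new orthogonal coordinate. Then \eqref{eq:step} is the triangle inequality for angles in the underlying real Hilbert space.

\begin{lemma}[Algorithms give records]\label{lem:record}
Every algorithm has a record with $\nu_i$ distributed as $\tau_i+1$.
\end{lemma}

\begin{proof}
Modify the algorithm so that it checks its output with one more query. It halts if the check succeeds, and otherwise makes idle queries forever. With oracle $O_i$ it halts after $\tau_i+1$ queries. With the empty oracle $I$ it never halts.

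Purify all operations and defer every measurement except the decision to halt. The unnormalized unhalted state just before query $n+1$ then obeys
\[
\psi_i(n+1)=\Pi_nU_nO_i\psi_i(n),
\]
where $U_n$ is an isometry and $\Pi_n$ projects onto ``continue''. Neither depends on $i$. Let $\varphi(n)$ be the corresponding state for the empty oracle. Then $\varphi(0)=\psi_i(0)$. Since that run never halts, $\varphi(n)$ is a unit vector and $\varphi(n+1)=\Pi_nU_n\varphi(n)=U_n\varphi(n)$. Therefore
\[
\langle\varphi(n+1),\psi_i(n+1)\rangle=\langle O_i\varphi(n),\psi_i(n)\rangle .
\]
Put $z_i(n)=\operatorname{Re}\langle\varphi(n),\psi_i(n)\rangle$, $s_i(n)=\norm{\psi_i(n)}^2$ and $\sin\theta_i(n)=\norm{P_i\varphi(n)}$. The $P_i$ are mutually orthogonal, so $\sum_i\sin^2\theta_i(n)\le1$. Finally, \eqref{eq:vectors} holds with $\varphi=\varphi(n)$, $\bar\varphi=O_i\varphi(n)$ and $\psi=\psi_i(n)$.
\end{proof}

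\begin{lemma}[Records give schedules]\label{lem:outer}
For every record there is a schedule with $\sqrt{\sigma_i}\preceq\sqrt{\nu_i-1}+\frac32$ for all $i$.
\end{lemma}

\begin{proof}
Let $x_i(k)=\max\{0,\min_{l\le k}z_i(l^2)\}$ for $k\ge0$. Fix $k$, and put $L=2k+1$ and $\rho_i=\sqrt{s_i(k^2)}$. Then $0\le x_i(k+1)\le x_i(k)\le\rho_i$. Define
\[
\beta_i=\arccos\frac{x_i(k+1)}{\rho_i}-\arccos\frac{x_i(k)}{\rho_i}\in[0,\pi/2],
\]
with $\beta_i=0$ if $\rho_i=0$. If $\beta_i>0$, then $x_i(k)\le z_i(k^2)$ and $x_i(k+1)\ge z_i((k+1)^2)$. Summing \eqref{eq:step} over the $L$ steps $k^2\le n<(k+1)^2$ therefore gives $\beta_i\le2\sum_n\theta_i(n)$. This also holds if $\beta_i=0$.

Reduce the $\theta_i(n)$ until their sum is exactly $\beta_i/2\le\pi/4$. The function $\sin^2$ is increasing on $[0,\pi/2]$ and convex on $[0,\pi/4]$, so Jensen's inequality gives
\[
L\sin^2\frac{\beta_i}{2L}\le\sum_n\sin^2\theta_i(n).
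\]
Summing over $i$ shows that $\sum_i\sin^2(\beta_i/2L)\le1$. For $0\le y\le1/L$ we have $\sin y\ge y/(1+y)\ge yL/(L+1)$. Hence
\[
\sum_i\beta_i^2\le4(L+1)^2 .
\]

The interval $[k(k+1),(k+1)(k+2))$ has length $L+1$. On it, set $S_i=\rho_i^2$, $q_i=\beta_i^2/(4(L+1)^2)$ and $X_i=\rho_i\cos a_i(t)$, where $a_i(t)\in[0,\pi/2]$ is affine and takes $X_i$ from $x_i(k)$ to $x_i(k+1)$. Doing this for every $k$ defines a schedule. Its halting time $\sigma_i$ is distributed as $K(K+1)$ with $K=\lceil\sqrt{\nu_i}\rceil$. Since $(K-1)^2\le\nu_i-1$, we get $\sqrt{K(K+1)}\le K+\frac12\le\sqrt{\nu_i-1}+\frac32$.
\end{proof}

Lemmas~\ref{lem:record} and~\ref{lem:outer} prove Theorem~\ref{thm:main}(a).

\subsection{Implementation}

Using the $\ket\pm$ basis of the answer qubit and some workspace, choose orthonormal vectors $\ket0,\ket1,\dots,\ket N$ and $\ket{0'},\ket{1'},\dots,\ket{N'}$ such that, for each $i\ge1$, $O_i$ negates $\ket i$ and fixes all the others. Everything below takes place in their span.

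\begin{lemma}[Exact rotation]\label{lem:rotation}
Let $\beta_1,\dots,\beta_N\in[0,\pi/2]$, and let $L\ge1$ be an integer with $\sum_j\beta_j^2\le4L^2$. There is a circuit with $L+2$ queries that, for each $i$, acts with oracle $O_i$ as
\[
\ket0\mapsto\cos\beta_i\ket0+\sin\beta_i\ket i,\qquad\ket i\mapsto-\sin\beta_i\ket0+\cos\beta_i\ket i .
\]
\end{lemma}

\begin{proof}
Put $\theta_j=\beta_j/(2L)\le\pi/4$. Since $\sum_j\sin^2\theta_j\le1$, there is a unit vector $\xi=a_0\ket0+\sum_{j\ge1}\sin\theta_j\ket j$ with $a_0\ge0$. For $j\ge1$ let
\[
v_j=\bigl(\ket j-\sin\theta_j\,\xi\bigr)/\cos\theta_j ,
\]
a unit vector orthogonal to $\xi$. The Grover iterate $G_i=(2\xi\xi^*-I)O_i$ satisfies
\[
G_i\xi=\cos2\theta_i\,\xi+\sin2\theta_i\,v_i,\qquad G_iv_i=-\sin2\theta_i\,\xi+\cos2\theta_i\,v_i .
\]
So $G_i^L$ is the required rotation in the frame $(\xi,v_i)$. It remains to map this frame to $(\ket0,\ket i)$ with one query. The query is needed because the $v_j$ are not orthogonal.

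Let $w_j=1/(4\cos^2\theta_j)\le\frac12$. Define an isometry $D$ on the span of $\ket0,\dots,\ket N$ by
\[
D\ket0=\ket0,\qquad D\ket j=\sqrt{w_j}\,\ket j+\sqrt{1-w_j}\,\ket{j'}\quad(j\ge1).
\]
Its range is orthogonal to $\ket{0'}$. Hence there is a unitary $E$ with $E\xi=\ket{0'}$ and $Ev_j=Dv_j$ for all $j$. For $i\ne j$ write $\gamma=\tan\theta_i\tan\theta_j$. Direct calculation gives $\langle v_i,v_j\rangle=-\gamma$ and $\langle v_i,P_iv_j\rangle=-\gamma\cos^2\theta_i$, and likewise for $P_j$. Since $O_iO_j=I-2P_i-2P_j$,
\[
\langle O_iDv_i,O_jDv_j\rangle=-\gamma+2w_i\gamma\cos^2\theta_i+2w_j\gamma\cos^2\theta_j=0 .
\]
The vectors $\ket{0'},O_1Dv_1,\dots,O_NDv_N$ are thus orthonormal, and one fixed unitary $F$ maps them to $\ket0,\ket1,\dots,\ket N$. The one-query circuit $J_i=FO_iE$ sends $\xi$ to $\ket0$ and $v_i$ to $\ket i$. Its inverse $E^*O_iF^*$ also uses one query. The circuit $J_iG_i^LJ_i^{-1}$ proves the lemma.
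\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $Y_j=\sqrt{S_j-X_j^2}$. The algorithm starts in $\ket0$ and runs in stages $k=0,1,\dots$. I show by induction that, when $i$ is marked, its unnormalized unhalted state at the start of stage $k$ is
\[
X_i(k^2)\ket0+Y_i(k^2)\ket i .
\]
This holds at $k=0$. In stage $k$, put $b=(k+1)^2$ and let $\beta_j$ be the angle increments on $[k^2,b]$. By Lemma~\ref{lem:angle}, Lemma~\ref{lem:rotation} applies with $L=2k+1$. After $2k+3$ queries the state is $X_i(b)\ket0+y_i\ket i$, where $y_j=\sqrt{S_j(k^2)-X_j(b)^2}\ge Y_j(b)$.

Let $r_j=Y_j(b)/y_j$, with $r_j=1$ if $y_j=0$. Measure with the Kraus operators $\sqrt{1-r_j^2}\,\ket j\bra j$ for ``halt and output $j$'', $1\le j\le N$, and $I-\sum_{j\ge1}(1-r_j)\ket j\bra j$ for ``continue''. This uses no query and can output only $i$. It leaves the state required for stage $k+1$.

The algorithm survives $k$ stages with probability $S_i(k^2)$. So it halts almost surely, and the number of stages is distributed as $K=\lceil\sqrt{\sigma_i}\rceil$. The number of queries is $K^2+2K\le(K+1)^2\le(\sqrt{\sigma_i}+2)^2$.
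\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:socp}]
Take a feasible point, extend it by zeros, and put $\sin^2\theta_i(n)=q_i(n)$. Abbreviate $\theta=\theta_i(n)$, $z=z_i(n)$ and $z^+=z_i(n+1)$. By \eqref{eq:socp}, the plane vectors
\[
\varphi=(\cos\theta,\sin\theta),\quad\bar\varphi=(\cos\theta,-\sin\theta),\quad\psi=\Bigl(\frac{z+z^+}{2\cos\theta},\frac{z-z^+}{2\sin\theta}\Bigr)
\]
satisfy \eqref{eq:vectors}. The point is therefore a record with $\sum_ip_i\E\nu_i=w$. Lemma~\ref{lem:outer} and Theorem~\ref{thm:main}(b) give the algorithm.

For the bound on $W$, note that $V\le c_0\sqrt N<\sqrt N$ by Lemma~\ref{lem:flat}. Take any schedule of cost at most $\sqrt N$, and truncate it as in Lemma~\ref{lem:kraft} with $\varepsilon=N^{-1/2}$. It now ends by time $2N$, and its cost has risen by at most $1$. Put $z_i(n)=X_i(n)$, $s_i(n)=S_i(n)$ and $q_i(n)=\sin^2(\beta_i/2)$, where $\beta_i$ is the angle increment on $[n,n+1]$. Lemma~\ref{lem:angle} gives the first constraint in \eqref{eq:socp}, and the sum-to-product formulas for the cosine give the second. Since $\sum_nS_i(n)\le1+\int S_i\dd t$, we get $W\le V+2$. The last assertion follows from Theorem~\ref{thm:main}.
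\end{proof}

\section{Weak Duality: Proofs for One Item}\label{app:dual}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Put $\omega=2\sqrt{\bar q}$ and $t_0=\pi/(4\omega)$. Let $\Phi(x)=x^2$ on $[0,1/\sqrt2]$ and $\Phi(x)=\frac12-\frac\pi4+\arcsin x$ on $[1/\sqrt2,1]$. I claim that
\[
\Phi'(x)\,y\le x^2+y^2\qquad(0\le x<1,\ y\ge0,\ x^2+y^2\le1).
\]
For $x\le1/\sqrt2$ this reads $2xy\le x^2+y^2$. For $x>1/\sqrt2$ put $r=\sqrt{1-x^2}$, so that $y\le r<1/\sqrt2$. Then
\[
x^2+y^2-y/r=(r-y)(1/r-r-y)\ge0,
\]
with equality only if $x^2+y^2=1$.

The function $\Phi\circ X$ is locally absolutely continuous, because $\Phi$ is absolutely continuous and $X$ is monotone and locally absolutely continuous. It is constant while $X=1$. By \eqref{eq:cap} and the claim, $-(\Phi\circ X)'\le\omega S$ almost everywhere. Since $X(\infty)=0$, integration gives $\E\sigma\ge\Phi(1)/\omega=c_0/\sqrt{\bar q}$. By Lemma~\ref{lem:angle}, $X>1/\sqrt2$ before $t_0$, so equality forces $S=1$ there.

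For attainment take $q=\bar q$. Let $X=\cos\omega t$ and $S=1$ before $t_0$, and $X=e^{-\omega(t-t_0)}/\sqrt2$ and $S=2X^2$ afterwards. Then $\E\sigma=\pi/(4\omega)+1/(2\omega)=c_0/\sqrt{\bar q}$.
\end{proof}

\begin{lemma}[Weak duality]\label{lem:dual}
Let $f,\lambda,\mu$ be positive functions on $(0,\infty)$, with $\mu$ locally absolutely continuous. Every track satisfies, almost everywhere,
\begin{equation}\label{eq:dual}
fS+\lambda q+(\mu X)'\;\ge\;-\Bigl(\frac{\mu^2}\lambda-f\Bigr)_+-\frac{\lambda(\mu')^2}{4\mu^2}.\tag{Dual}
\end{equation}
Equality holds wherever the following three conditions hold:
\begin{enumerate}
\item[(i)] \eqref{eq:cap} is an equality and $\lambda^2q=\mu^2(S-X^2)$;
\item[(ii)] $X=\frac\lambda2(1/\mu)'$;
\item[(iii)] either $\mu^2=\lambda f$, or $\mu^2\ge\lambda f$ and $S=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cap} and the inequality of arithmetic and geometric means,
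\[
-\mu X'\le2\mu\sqrt{q(S-X^2)}\le\lambda q+\frac{\mu^2}\lambda(S-X^2),
\]
with equality under (i). So the left side of \eqref{eq:dual} is at least
\[
\Bigl(f-\frac{\mu^2}\lambda\Bigr)S+\Bigl(\mu'X+\frac{\mu^2}\lambda X^2\Bigr).
\]
Minimize the first term over $S\in[0,1]$ and the second over $X\in\mathbb R$. Conditions (iii) and (ii) give minimizers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
The left side of the asserted inequality is invariant under dilation, and $\norm\sigma_m>0$ because $S\ge X^2$ with $X$ continuous. So assume $\E\sigma^m=M$ and $\int q\dd t/t<\infty$. It suffices to show that $\int q\dd t/t\ge B/2$.

\emph{The certificate.} Put $\ell=m\sin^2\alpha/\alpha^2$ and
\[
f(t)=mt^{m-1},\qquad\lambda(t)=\frac\ell t,\qquad
\mu(t)=\begin{cases}\ell\alpha/\sin(\alpha t^2),&t\le1,\\[2pt](m\sin\alpha/\alpha)\,t^{-2\eta},&t\ge1.\end{cases}
\]
The two formulas for $\mu$ agree at $t=1$. I check the conditions of Lemma~\ref{lem:dual} along the greedy track, on which \eqref{eq:cap} is an equality.

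Let $t<1$. Both sides of the equation in (i) equal $\ell^2\alpha^2$. Also $\frac\lambda2(1/\mu)'=\cos(\alpha t^2)$, which is (ii). With $v=t^2$, the inequality $\mu^2\ge\lambda f$ in (iii) becomes
\[
v^{-\eta}\sin(\alpha v)\le\sin\alpha\qquad(0<v\le1).
\]
This is an equality at $v=1$. The logarithmic derivative of the left side is $(\alpha v\cot\alpha v-\eta)/v$. It is nonnegative because $y\cot y$ decreases on $(0,\pi/2]$ and $\alpha\cot\alpha=\eta$. So (iii) holds.

Let $t>1$. Then $\mu^2=m\ell\,t^{m-2}=\lambda f$, which is (iii). Next,
\[
\frac\lambda2\Bigl(\frac1\mu\Bigr)'=\frac{\eta\sin\alpha}\alpha\,t^{2\eta-2}=t^{-1-m/2}\cos\alpha,
\]
which is (ii). Finally $S^*-(X^*)^2=(1-\eta)S^*$ and $\ell\eta=m\sin2\alpha/(2\alpha)$, so both sides of the equation in (i) equal $\ell^2\eta(1-\eta)t^{-4}$.

\emph{Comparison.} The right side of \eqref{eq:dual} does not depend on the track. Hence, almost everywhere,
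\[
fS+\lambda q+(\mu X)'\ge fS^*+\lambda q^*+(\mu X^*)'.
\]
Integrate over $[\delta,\infty)$. There $\mu$ is bounded, and $X$ and $X^*$ vanish at infinity. Using $X^*(\delta)\le1$, we obtain
\[
\int_\delta^\infty(fS+\lambda q)\dd t\ge\int_\delta^\infty(fS^*+\lambda q^*)\dd t-\mu(\delta)\bigl(1-X(\delta)\bigr).
\]
By Lemma~\ref{lem:angle} on $[0,\delta]$ and Cauchy--Schwarz,
\[
1-X(\delta)\le\tfrac12\bigl(\arccos X(\delta)\bigr)^2\le2\Bigl(\int_0^\delta\sqrt q\dd t\Bigr)^2\le\delta^2\int_0^\delta q\,\frac{\mathrm dt}t=o(\delta^2).
\]
Since $\mu(\delta)=O(\delta^{-2})$, the boundary term vanishes as $\delta\downarrow0$. Both $\int fS\dd t$ and $\int fS^*\dd t$ equal $M$. What remains is $\ell\int q\dd t/t\ge\ell B/2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Andr\'es-Mart\'inez and Heunen(2020)]{andres}
Andr\'es-Mart\'inez, P., and C. Heunen (2020). Weakly measured while loops: peeking at quantum states. arXiv:2009.08832.

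\bibitem[Ar{\i}kan(1996)]{arikan}
Ar{\i}kan, E. (1996). An inequality on guessing and its application to sequential decoding. \emph{IEEE Transactions on Information Theory} 42, 99--105.

\bibitem[Barnum et~al.(2003)]{barnum}
Barnum, H., M. Saks, and M. Szegedy (2003). Quantum query complexity and semi-definite programming. \emph{IEEE Conference on Computational Complexity}.

\bibitem[Belovs and Yolcu(2023)]{belovs}
Belovs, A., and D. Yolcu (2023). One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.

\bibitem[Bennett et~al.(1997)]{bennett}
Bennett, C., E. Bernstein, G. Brassard, and U. Vazirani (1997). Strengths and weaknesses of quantum computing. \emph{SIAM Journal on Computing} 26, 1510--1523.

\bibitem[Boyer et~al.(1998)]{boyer}
Boyer, M., G. Brassard, P. H{\o}yer, and A. Tapp (1998). Tight bounds on quantum searching. \emph{Fortschritte der Physik} 46, 493--505.

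\bibitem[Brassard et~al.(2002)]{brassard}
Brassard, G., P. H{\o}yer, M. Mosca, and A. Tapp (2002). Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics} 305, 53--74.

\bibitem[Chen and Zhong(2025)]{chen}
Chen, D., and W. Zhong (2025). Information acquisition and time-risk preference. \emph{American Economic Review: Insights}.

\bibitem[Fang and Heunen(2026)]{fang}
Fang, W., and C. Heunen (2026). Weakly measured loops for quantum amplitude amplification: oracle savings and adaptive search with unknown target probability. arXiv:2609.39621.

\bibitem[Grover(1996)]{grover}
Grover, L. (1996). A fast quantum mechanical algorithm for database search. \emph{ACM Symposium on Theory of Computing}, 212--219.

\bibitem[He et~al.(2020)]{he}
He, X., J. Zhang, and X. Sun (2020). Quantum search with prior knowledge. arXiv:2009.08721.

\bibitem[Martin et~al.(2017)]{martin}
Martin, D., A. Montanaro, E. Oswald, and D. Shepherd (2017). Quantum key search with side channel advice. \emph{Selected Areas in Cryptography}.

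\bibitem[Mizel(2009)]{mizel}
Mizel, A. (2009). Critically damped quantum search. \emph{Physical Review Letters} 102, 150501.

\bibitem[Montanaro(2010)]{montanaro}
Montanaro, A. (2010). Quantum search with advice. \emph{Theory of Quantum Computation, Communication, and Cryptography}. arXiv:0908.3066.

\bibitem[Sannikov and Zhong(2024)]{sannikov}
Sannikov, Y., and W. Zhong (2024). Exploration and stopping. Working paper.

\bibitem[Senge(2026)]{senge}
Senge, S. (2026). LAIF: Autoresearch for the rest of us. arXiv:2612.01141.

\bibitem[Zalka(1999)]{zalka}
Zalka, C. (1999). Grover's quantum searching algorithm is optimal. \emph{Physical Review A} 60, 2746--2751.

\bibitem[Zhong(2025)]{zhong}
Zhong, W. (2025). Pricing access to dynamic information services. arXiv preprint, October 2025.

\end{thebibliography}
\end{document}
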